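# Which Lie *n*-algebras come from tensor hierarchies?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lavau, Samtleben and Strobl showed that every solution of the constraints of the six-dimensional (1,0) tensor hierarchy defines a Lie 3-algebra. We determine exactly which Lie 3-algebras arise in this way, up to quasi-isomorphism. We also determine which ones arise from models with an action: the only obstruction is one class of degree 8 in a truncated Weil algebra. Finally, for every $n\le\infty$, we characterise the Lie $n$-algebras that come from a tensor hierarchy with finitely many fields in each form degree.

## 1. Background and results

We work over $\mathbb R$. Differential graded Lie algebras (dglas) and $L_\infty$-algebras are graded homologically. A Lie $n$-algebra is an $L_\infty$-algebra in degrees $0,\dots,n-1$. *Equivalent* ($\simeq$) means quasi-isomorphic, and *finite type* means finite-dimensional in each degree. We write $C(\cdot)$ for the Chevalley–Eilenberg algebra and $\rightsquigarrow$ for $L_\infty$-morphisms.

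### 1.1 What was known

A **model** is a solution of the eight constraints [LSS, (3.1)] of the superconformal theories of Samtleben, Sezgin and Wimmer [SSW]. It consists of finite-dimensional spaces $V,W$ and maps
$$\mathsf h:W\to V,\quad \mathsf g:V^*\to W,\quad \mathsf f:\Lambda^2V\to V,\quad \mathsf d:S^2V\to W,\quad \mathsf b:W\otimes V\to V^* .$$
The constraints are recalled in §6. A model is **Lagrangian** if $W$ carries a nondegenerate symmetric form $\eta$ with
$$\eta(\mathsf g\lambda,w)=\lambda(\mathsf hw),\qquad \mathsf b(w,x)(y)=2\eta(w,\mathsf d(x,y)).\tag{1}$$
These are the conditions of [SSW] for the existence of an action.

The main theorem of [LSS], Theorem 5.1, says that every model defines a Lie 3-algebra on
$$V^*/\ker\mathsf g\longrightarrow W\longrightarrow V .$$
Palmer and Sämann [PS] obtained overlapping results.

This construction has since been extended to all form degrees and all Leibniz algebras [La, KS, BH, LP, LSt, BKS]; see also [GHP, LP2]. In the dgla formulation, a **hierarchy** is a dgla $T=\bigoplus_{k\ge0}T_k$, and the $k$-form potentials take values in $T_k$. Its **gauge algebra** $L(T)$ is Getzler's $L_\infty$-algebra [Ge], with $L(T)_{k-1}=T_k$ for $k\geq1$.

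These results construct a gauge algebra from a hierarchy. In the converse direction there are families of examples:

- solutions based on semisimple Lie algebras [SSWW];
- string Lie 2-algebras and certain crossed modules [PS];
- Lagrangian metric string structures [SS].

The closest classification I know concerns a different structure. Ludewig and Waldorf [LW] show that a central crossed module has an infinitesimal adjustment exactly when its 3-class comes from an invariant quadratic form. To my knowledge, the gauge algebras of models, of Lagrangian models and of finite-type hierarchies had not been characterised.

### 1.2 Notation

Let $\mathfrak g=\mathfrak s\ltimes\mathfrak r$ be a Levi decomposition of a finite-dimensional Lie algebra, and let $\mathcal W(\mathfrak g)=\Lambda\mathfrak g^*\otimes S\mathfrak g^*$ be its Weil algebra.

Choose free homogeneous generators $p_i$ of $(S\mathfrak s^*)^{\mathfrak s}$ and invariant elements $cs_i\in\mathcal W(\mathfrak s)$ with $d\,cs_i=p_i$. Their images $\tau_i\in C(\mathfrak s)$ form a basis of the space $P$ of primitive cocycles, and have odd degrees $\ge3$. We pull all of these back along $\mathfrak g\to\mathfrak s$. By Hochschild–Serre,
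$$H(\mathfrak g)=H(\mathfrak g,\mathfrak s)\otimes\Lambda P.\tag{2}$$

For a dgla $\mathfrak x$, a Maurer–Cartan (MC) element $\mu\in C^{>0}(\mathfrak g)\otimes\mathfrak x$ is an $L_\infty$-morphism $\mathfrak g\rightsquigarrow\mathfrak x$. Write $\mathfrak g_\mu$ for its homotopy fibre.

If $\mathfrak x$ has zero bracket and differential, then $\mu$ is a family of cocycles $\omega_{k+1}\in C^{k+1}(\mathfrak g)\otimes\mathfrak x_k$. In that case $\mathfrak g_\mu$ is the usual *central extension*, with $\mathfrak x_k$ in degree $k-1$ and $(k+1)$-bracket $\omega_{k+1}$.

Now let $(\mathfrak a,\eta)$ be a vector space with a nondegenerate symmetric form, and let $\omega\in H^3(\mathfrak g)\otimes\mathfrak a$. By (2), $\omega$ is represented by $\phi+\sum\tau_i\otimes a_i$, where $\phi$ is a relative cocycle and the sum runs over the $\tau_i$ of degree 3. Consider the subcomplexes
$$J_k=\big(\Lambda(\mathfrak g/\mathfrak s)^*\otimes S^{\ge k}\mathfrak g^*\big)^{\mathfrak s}\subset\mathcal W(\mathfrak g),$$
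and define
$$c_\omega=d_{\mathcal W}\phi+\sum p_i\otimes a_i\in J_1\otimes\mathfrak a,\qquad o(\omega,\eta)=[\eta(c_\omega,c_\omega)]\in H^8(J_2).$$
Lemma 5 shows that this class does not depend on the representative of $\omega$.

### 1.3 New results

**Theorem 1 (sharp form of [LSS, Theorem 5.1]).**

1. The Lie 3-algebra of a model is equivalent to a central extension $\mathfrak g_\omega$, where
$$\mathfrak g=V/\operatorname{im}\mathsf h,\qquad \mathfrak a=\ker\mathsf h/\operatorname{im}\mathsf g,\qquad \omega\in H^3(\mathfrak g)\otimes\mathfrak a .$$
Conversely, every finite-dimensional triple $(\mathfrak g,\mathfrak a,\omega)$ comes from a model, even from one with $\mathsf g=0$ and $\mathsf b=0$.
2. In a Lagrangian model, $\eta$ descends to a nondegenerate form on $\mathfrak a$. A finite-dimensional quadruple $(\mathfrak g,\mathfrak a,\omega,\eta)$ comes from a Lagrangian model if and only if $o(\omega,\eta)=0$.

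The first sentence of each part is elementary. The substance is in the realisation statements and the obstruction.

**Theorem 2 (all form degrees).** Let $1\le n\le\infty$. Let $L$ be a Lie $n$-algebra with homology of finite type, and put $\mathfrak g=H_0(L)$. The following are equivalent.

- **(a)** $L\simeq L(T)$ for some hierarchy $T$ of finite type.
- **(b)** The same holds with $T_0=\mathfrak g$ and $T_k=0$ for $k>n$.
- **(c)** $L\simeq\mathfrak g_\mu$ for some finite-type dgla $\mathfrak x$ in degrees $\ge2$ and some
$$\mu=\phi+\sum_i\tau_i\otimes z_i .$$
Here $\phi$ is an MC element of $C^{>0}(\mathfrak g,\mathfrak s)\otimes\mathfrak x$, and $z_i\in\mathfrak x$ is a central cycle of degree $|\tau_i|-1$.

If the $T_k$ may be infinite-dimensional, the criterion becomes $L\simeq\mathfrak g_\mu$ for an arbitrary MC element $\mu$, with $\mathfrak x$ any dgla in degrees $\ge2$.

Call $L$ *realisable* if (a)–(c) hold.

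**Corollary 3.** Let $L$ and $\mathfrak g$ be as in Theorem 2.

1. If $\mathfrak g$ is semisimple, $L$ is realisable if and only if it is equivalent to a central extension of $\mathfrak g$ by primitive cocycles.
2. A Lie 3-algebra is realisable if and only if it is equivalent to a central extension of $\mathfrak g$ by a vector-valued 3-cocycle on $\mathfrak g$ and a vector-valued relative 4-cocycle on $(\mathfrak g,\mathfrak s)$.
3. Suppose the only higher homology of $L$ is $\mathfrak a=H_{m-1}(L)$, with $m\ge2$, and let $\omega\in H^{m+1}(\mathfrak g;\mathfrak a)$ be its class [BC]. Then $L$ is realisable if and only if $\mathfrak g$ acts trivially on $\mathfrak a$ and
$$\omega\in\big(H^{m+1}(\mathfrak g,\mathfrak s)\oplus P^{m+1}\big)\otimes\mathfrak a .$$

## 2. Tools

We use four standard facts.

**(F1)** $L(T)$ is a homotopy fibre of the inclusion $T_0\to T$ ([Ba, Theorem 1.1], building on [FM]). Its brackets involve only $\partial|_{T_{\ge2}}$, the bracket of $T_{\ge1}$, and the operators $[\partial x,\cdot\,]$ for $x\in T_1$.

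**(F2)** Every $L_\infty$-algebra $T$ is isomorphic to the sum of a minimal one, $T^{\min}$, and a linear contractible one. If $T$ is non-negatively graded and of finite type, $C(T)\to C(T^{\min})$ is therefore a quasi-isomorphism.

**(F3)** (Chevalley; [GHV, Ch. IX].) Let $C$ be a non-negatively graded commutative $\mathfrak s$-differential algebra of finite type. Suppose it has a connection, with characteristic map $\chi:\mathcal W(\mathfrak s)\to C$. Adjoin to the basic subalgebra odd generators $\sigma_i$ with $d\sigma_i=\chi(p_i)$. Then
$$C_{\rm bas}\otimes\Lambda(\sigma_i)\to C,\qquad\sigma_i\mapsto\chi(cs_i),$$
is a quasi-isomorphism.

**(F4)** ([FHT, Theorem 22.9 and Proposition 14.13].) Let $B=\mathbb R\oplus B^{\ge3}$ be a commutative dg algebra of finite type, and let $b^\alpha$ be a homogeneous basis of $B^{>0}$. Let $\mathfrak y$ be the free graded Lie algebra on elements $y_\alpha$ of degree $|b^\alpha|-1$, with the differential that makes $\sum b^\alpha\otimes y_\alpha$ an MC element. Then the induced map $C(\mathfrak y)\to B$ is a quasi-isomorphism. Also, the linear part of a quasi-isomorphism of simply connected Sullivan algebras is a quasi-isomorphism.

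Finite-dimensionality will come from the following result of Hochschild [Ho]; we include a short proof. Let $G=S\ltimes R$ be the simply connected group of $\mathfrak g$. Let $\mathcal O$ be the algebra of matrix coefficients of its finite-dimensional representations, with the left regular action.

**Lemma 4.** We have $H^q(\mathfrak g,\mathfrak s;\mathcal O)=0$ for $q>0$. Consequently, if $N$ is a finite-dimensional module and $q>0$, each class in $H^q(\mathfrak g,\mathfrak s;N)$ vanishes in $H^q(\mathfrak g,\mathfrak s;E\otimes N)$ for some finite-dimensional submodule $E\subset\mathcal O$ containing $1$.

*Proof.* Since $H^q(\mathfrak g,\mathfrak s;\mathcal O)=H^q(\mathfrak r;\mathcal O)^{\mathfrak s}$, it suffices to treat $H^q(\mathfrak r;\mathcal O)$, and we may complexify.

The algebra $\mathcal O$ is the directed union of the coordinate rings $\mathbb C[G_\rho]$. Here $\rho$ runs over the faithful finite-dimensional representations of $\mathfrak g$, and $G_\rho$ is the Zariski closure of $\rho(G)$.

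The ideal $\mathfrak n=[\mathfrak g,\mathfrak r]$ acts nilpotently in $\rho$, so it integrates to a normal unipotent subgroup $U\subset G_\rho$. The torsor $G_\rho\to U\backslash G_\rho$ is trivial, because $U$ is unipotent and the base is affine. Hence, for $q>0$,
$$H^q(\mathfrak n;\mathbb C[G_\rho])=H^q_{\rm dR}(U)\otimes\mathbb C[U\backslash G_\rho]=0 .$$

It follows that $H^q(\mathfrak r;\mathcal O)=H^q(\mathfrak r/\mathfrak n;\mathcal O^{\mathfrak n})$. Now $\mathfrak g/\mathfrak n=\mathfrak s\oplus\mathfrak r/\mathfrak n$, with $\mathfrak r/\mathfrak n$ abelian. So $\mathcal O^{\mathfrak n}$ is the tensor product of the matrix coefficients of $S$ with $\dim(\mathfrak r/\mathfrak n)$ copies of the exponential polynomials in one variable. On the latter, $d/dt$ is onto, and the Künneth formula gives the vanishing.

For the last statement, $\mathcal O\otimes N\cong\mathcal O^{\oplus\dim N}$ as a module. A primitive with coefficients in $\mathcal O\otimes N$ involves only a finite-dimensional submodule of $\mathcal O$. ∎

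## 3. Theorem 2: (a) implies (c)

**Normalisation.** Let $T$ be a hierarchy with $L(T)\simeq L$. Then $\mathfrak g=T_1/\partial T_2$, with bracket induced by $[\partial x,y]$. It acts on $T_{\ge1}$ through the homomorphism $\partial:\mathfrak g\to T_0$.

Replace $T_0$ by $\mathfrak g$, and $\partial|_{T_1}$ by the quotient map. The result is a dgla, and by (F1) it has the same gauge algebra. We may thus assume
$$T_0=\mathfrak g,\qquad H_0(T)=H_1(T)=0,\qquad H_k(T)=H_{k-1}(L)\quad(k\ge2).$$

The subalgebra $\ker(\partial|_{T_2})\oplus T_{\ge3}$ is quasi-isomorphic to $T$. Composing $\mathfrak g\to T$ with an $L_\infty$ quasi-inverse of its inclusion proves necessity in the infinite-dimensional statement. From now on $T$ has finite type.

**Separating the Levi factor.** Contraction with $\mathfrak s\subset T_0$ makes $C=C(T)$ an $\mathfrak s$-differential algebra. The projection $T_0\to\mathfrak s$ is a connection, so (F3) applies.

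The restriction $\rho:C\to C(\mathfrak g)$ makes this connection flat. Hence
$$\rho(C_{\rm bas})\subset C(\mathfrak g,\mathfrak s),\qquad\rho\chi(p_i)=0,\qquad\rho\chi(cs_i)=\tau_i.\tag{3}$$

By (F2), $H^1(C)=H^2(C)=0$. Since $|\sigma_i|\ge3$, (F3) gives the same for $C_{\rm bas}$. Define $B\subset C_{\rm bas}$ by $B^0=\mathbb R$, $B^1=B^2=0$ and $B^{\ge4}=C_{\rm bas}^{\ge4}$, with $B^3$ a complement of $dC^2_{\rm bas}$. This is a quasi-isomorphic subalgebra. It contains the cocycles $\chi(p_i)$, which have even degree $\ge4$.

**The dgla $\mathfrak x$.** Take $\mathfrak y$ as in (F4), and write $\chi(p_i)=\sum_\alpha c_{i\alpha}b^\alpha$. Adjoin central cycles $z_i$ of degree $|\tau_i|-1$:
$$\mathfrak x=\mathfrak y\oplus\bigoplus_i\mathbb Rz_i,\qquad\partial y_\alpha=\partial_{\mathfrak y}y_\alpha-\sum_ic_{i\alpha}z_i .$$
Here $\partial^2=0$ because the $\chi(p_i)$ are closed. The dgla $\mathfrak x$ has finite type and lives in degrees $\ge2$.

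By construction, $\sum b^\alpha\otimes y_\alpha+\sum\sigma_i\otimes z_i$ satisfies the MC equation. It defines the first map in
$$C(\mathfrak x)=C(\mathfrak y)\otimes\Lambda(\sigma_i)\longrightarrow B\otimes\Lambda(\sigma_i)\longrightarrow C(T).$$
Both maps are quasi-isomorphisms, by (F3), (F4) and the finite filtration by the number of $\sigma$'s.

The composite is an $L_\infty$-morphism $T\rightsquigarrow\mathfrak x$. By (F2), its restriction to $T^{\min}$ gives a quasi-isomorphism of simply connected Sullivan algebras. By (F4), $T\rightsquigarrow\mathfrak x$ is an equivalence.

By (3), its restriction to $\mathfrak g$ is
$$\mu=\phi+\sum\tau_i\otimes z_i,\qquad\phi=\sum\rho(b^\alpha)\otimes y_\alpha\in C^{>0}(\mathfrak g,\mathfrak s)\otimes\mathfrak x .$$
The second summand of $\mu$ is closed and central, so $\phi$ is an MC element. By (F1), $L\simeq\mathfrak g_\mu$. ∎

## 4. Theorem 2: (c) implies (b)

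Since (b) trivially implies (a), this will complete the proof. We first make $\mu$ strict in a large dgla, and then cut that dgla down to finite type. The first step draws on the description of central extensions by Hamiltonian forms [FRS] and on the twisted cone algebras of [AS].

We have $H_k(\mathfrak x)=H_{k-1}(L)$ for $k\ge2$. If $n<\infty$, divide $\mathfrak x$ by the acyclic ideal $\mathfrak x_{>n}\oplus\partial\mathfrak x_{n+1}$. We may thus assume $\mathfrak x_{>n}=0$.

**Step 1: an acyclic, locally finite algebra of forms.** Let $A_0=C(\mathfrak g,\mathfrak s;\mathcal O)$. This is the algebra of forms on $S\backslash G$ whose right translates span a finite-dimensional space. It is stable under the contractions $\iota_\xi$ and Lie derivatives $\mathcal L_\xi$ of the right action. By Lemma 4, $H(A_0)=\mathbb R$.

Put $A=A_0\otimes\mathcal W(\mathfrak s)$, where $\mathfrak g$ operates on the second factor through $\mathfrak g\to\mathfrak s$. This is a locally finite $\mathfrak g$-differential algebra. Evaluation of the degree-zero part at the base point is a quasi-isomorphism $\varepsilon:A\to\mathbb R$.

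Let $\theta=\theta^a\xi_a$ be a $\mathfrak g$-valued element of degree 1 in an auxiliary commutative dg algebra. Put $F=d\theta+\frac12[\theta,\theta]$ and $\kappa=\theta^a\iota_a$. The Cartan relations give
$$[\kappa,d]=\theta^a\mathcal L_a-d\theta^a\,\iota_a,\qquad[\kappa,[\kappa,d]]=-[\theta,\theta]^a\iota_a,$$
and the higher commutators vanish. This is Kalkman's identity [Ka]:
$$e^{\kappa}\,d\,e^{-\kappa}=d+\theta^a\mathcal L_a-F^a\iota_a.\tag{4}$$

Take for $\theta$ the tautological flat element of $C(\mathfrak g)\otimes\mathfrak g$. By (4),
$$\mathrm{ev}=\varepsilon e^{-\kappa}:A^{\mathfrak g}\to C(\mathfrak g)$$
is a morphism of dg algebras. On $A_0^{\mathfrak g}$ it evaluates an invariant form at the base point, up to a sign in each degree. So it maps $A_0^{\mathfrak g}$ isomorphically onto $C(\mathfrak g,\mathfrak s)$. On $\mathcal W(\mathfrak s)$, the map $\varepsilon e^{-\kappa}$ sends the connection to minus the $\mathfrak s$-component of $\theta$, and the curvature to $0$. Hence $\mathrm{ev}(cs_i)=-\tau_i$.

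Let $\tilde\phi\in A_0^{\mathfrak g}\otimes\mathfrak x$ be the MC element with $\mathrm{ev}(\tilde\phi)=\phi$, and put
$$\nu=\tilde\phi-\sum cs_i\otimes z_i .$$
Then $\nu$ is invariant, $\mathrm{ev}(\nu)=\mu$, and
$$\Omega:=d\nu+\tfrac12[\nu,\nu]=-\sum p_i\otimes z_i .$$

**Step 2: the large dgla.** Let $\operatorname{Cone}(\mathfrak g)$ be the acyclic dgla of symbols $\mathcal L_\xi,\iota_\xi$, in degrees $0$ and $1$, with the Cartan relations. Form
$$M=\operatorname{Cone}(\mathfrak g)\ltimes(A\otimes\mathfrak x),$$
with $A^j\otimes\mathfrak x_k$ in degree $k-j$.

The element $\Omega$ is central in $M$, because the $p_i$ are basic and the $z_i$ are central. So adding $[\nu,\cdot\,]$ to the differential gives a new differential $\partial_\nu$ of square zero. We equip $M$ with $\partial_\nu$.

Since $\nu$ is invariant, the $\mathcal L_\xi$ form a subalgebra of cycles $\mathfrak g\subset M_0$. It acts locally finitely on $M$. Moreover $M_k=0$ for $k>n$.

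**Step 3: an equivalence $\Psi:M\rightsquigarrow\mathfrak x$ with $\Psi|_{\mathfrak g}=\mu$.** To give an $L_\infty$-morphism it suffices to give a natural map
$$\mathrm{MC}(\mathfrak m\otimes M)\to\mathrm{MC}(\mathfrak m\otimes\mathfrak x)$$
for finite-dimensional nilpotent $\mathbb Z$-graded commutative dg algebras $\mathfrak m$.

Let $u=\theta^a\mathcal L_a-F^a\iota_a+\alpha$ be an MC element, with $\alpha\in\mathfrak m\otimes A\otimes\mathfrak x$, and put $\beta=\nu+\alpha$. In terms of the untwisted total differential $d$, the MC equation gives
$$F=d\theta+\tfrac12[\theta,\theta],\qquad(d+\theta^a\mathcal L_a-F^a\iota_a)\beta+\tfrac12[\beta,\beta]=\Omega .$$
The operator $e^{-\kappa}$ preserves brackets and fixes $\Omega$, and $\varepsilon(\Omega)=0$. By (4),
$$\Psi(u)=\varepsilon\big(e^{-\kappa}\beta\big)\in\mathfrak m\otimes\mathfrak x$$
is therefore an MC element. Its restriction to $\mathfrak g$ is $\mathrm{ev}(\nu)=\mu$.

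Since $\nu$ has form degree at least 3, the linear part of $\Psi$ is $\varepsilon$ on $A\otimes\mathfrak x$ and zero on the cone. The quotient $M/(A\otimes\mathfrak x)$ is acyclic. Since the $z_i$ are central, we have as complexes
$$(A\otimes\mathfrak x,\partial_\nu)=\mathcal W(\mathfrak s)\otimes\big(A_0\otimes\mathfrak x,\ d+[\tilde\phi,\cdot\,]\big).$$
Filter the second factor by the lower central series of $\mathfrak x$. This filtration is finite in each degree, because $A_0$ is bounded and $\mathfrak x$ is positively graded. The twist disappears on the associated graded, where $\varepsilon$ is a quasi-isomorphism. Hence $\Psi$ is an equivalence. In particular $H_k(M)=0$ for $k\le1$.

**Step 4: cutting down.** Put $T_0=\mathfrak g$. Given $T_0,\dots,T_{k-1}$, let $T_k\subset M_k$ be the $\mathfrak g$-submodule generated by:

- the brackets $[T_i,T_{k-i}]$ for $0<i<k$;
- cycles representing a basis of $H_k(M)$;
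- one $\partial_\nu$-preimage of each element of a basis of $T_{k-1}\cap\partial_\nu M_k$.

By local finiteness, $T_k$ is finite-dimensional. By the Leibniz rule and induction, $\partial_\nu T_k\subset T_{k-1}$. So $T$ is a sub-dgla of $M$, and it vanishes above degree $n$.

The second item makes $H(T)\to H(M)$ surjective, and the third makes it injective. By (F1) and Step 3, $L(T)\simeq\mathfrak g_\mu$. This proves (b).

**The infinite-dimensional statement.** For arbitrary $\mu$, let $A$ be the de Rham algebra of a contractible neighbourhood of $1\in G$. Let $\nu$ be the right-invariant MC form with $\mathrm{ev}(\nu)=\mu$. Steps 2 and 3 apply with $\Omega=0$, except for local finiteness. Now take $T_0=\mathfrak g$, $T_1=\partial_\nu^{-1}(\mathfrak g)$ and $T_k=M_k$ for $k\ge2$. This is a quasi-isomorphic sub-dgla of $M$, so $L(T)\simeq\mathfrak g_\mu$. ∎

## 5. Proof of Corollary 3

In each part, sufficiency is Theorem 2 with $\mathfrak x$ abelian. We prove necessity.

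**Part 1.** Here $\phi=0$, so $\mu$ factors through the central subalgebra $\mathfrak z=\operatorname{span}(z_i)$. The homotopy fibre of $\mathfrak z\to\mathfrak x$ is
$$\{\gamma\in\mathfrak x[t,dt]:\gamma(0)=0,\ \gamma(1)\in\mathfrak z\}.$$
It contains the quasi-isomorphic abelian subalgebra $t\mathfrak z\oplus dt\,\mathfrak x$. Neither this subalgebra nor its map to $\mathfrak z$ depends on the bracket of $\mathfrak x$. Since $\mathfrak g_\mu$ is its homotopy pullback along $\mathfrak g\rightsquigarrow\mathfrak z$, we may set the bracket of $\mathfrak x$ to zero. Then project $\mathfrak x$ linearly onto its homology.

**Part 2.** After the truncation at the start of §4, $\mathfrak x$ lives in degrees 2 and 3, so it is abelian. Project it linearly onto its homology. By (2), $P$ contributes only to the 3-cocycle, and every 3-class is allowed.

**Part 3.** Normalise $T$ as in §3. Then $T^{\min}$ is $\mathfrak a$ in degree $m$. Hence $L$ is the central extension by $\omega=\rho(u)$, for a class $u\in H^{m+1}(C(T))\otimes\mathfrak a$. Also $H^k(C(T))=0$ for $0<k\le m$.

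The derivations $\partial/\partial\sigma_i$ anticommute with the differential in (F3), so they act on $H(C(T))$. By (3), $\rho$ intertwines them with the operators $\partial/\partial\tau_i$ on (2). For degree reasons, $\partial u/\partial\sigma_i=0$ unless $|\tau_i|=m+1$. Thus $\omega$ involves no $\tau_i$ of smaller degree, which is the claim. ∎

## 6. Proof of Theorem 1(1)

For $x,y\in V$ and $w\in W$ put
$$x\cdot y=\mathsf f(x,y)-\mathsf h\mathsf d(x,y),\qquad x\cdot w=\mathsf g\mathsf b(w,x)-2\mathsf d(x,\mathsf hw),$$
and let $x$ act dually on $V^*$. The eight constraints of [LSS] have the following invariant form; compare [SSWW, §2.1].

- **(M1)** $\mathsf h\mathsf g=0$, and $\operatorname{im}\mathsf h$ acts by zero on $V$ and $W$ (constraints 4–6).
- **(M2)** $\mathsf d$, $\mathsf b$ and $\mathsf g$ are equivariant (constraints 1, 2, 7).
- **(M3)** $x\cdot(y\cdot z)=(x\cdot y)\cdot z+y\cdot(x\cdot z)$ (constraint 3).
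- **(M4)** $\mathsf b(\mathsf d(x,x),x)=0$ (constraint 8).

For (M3), note that (M1) and (M2) make its defect totally antisymmetric. The defect therefore equals the antisymmetrisation of $3\mathsf f(x,\mathsf f(y,z))-\mathsf h\mathsf d(x,\mathsf f(y,z))$, which is three times constraint 3.

Put $\partial=-\mathsf h$ and $[x,y]=2\mathsf d(x,y)$. Then
$$\partial[x,y]=x\cdot y+y\cdot x,\qquad x\cdot w=[x,\partial w]+\mathsf g\mathsf b(w,x).\tag{5}$$
By (5) and (M1), $\partial$ is equivariant. So $\mathfrak g=V/\operatorname{im}\mathsf h$ is a Lie algebra and $V$ is a $\mathfrak g$-module. So is $W$, because its action is built from equivariant maps. Thus
$$\bar T=\big(W/\operatorname{im}\mathsf g\to V\to\mathfrak g\big)$$
is a hierarchy in degrees $2,1,0$, and (5) is its Leibniz rule.

In the Lie 3-algebra of [LSS], the subspace $(V^*/\ker\mathsf g)\oplus\operatorname{im}\mathsf g$ is an acyclic ideal. On the quotient, the brackets listed in [LSS, §5.2] become
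$$l_1=\partial,\quad l_2(x,y)=\mathsf f(x,y),\quad l_2(x,w)=\tfrac12x\cdot w,\quad l_3(x,y,z)=-\tfrac16\sum_{\rm cyc}[\mathsf f(x,y),z].$$
These are the brackets of $L(\bar T)$. The only homology of $\bar T$ is $\mathfrak a$, in degree 2. By (F1), $L(\bar T)$ is equivalent to a central extension $\mathfrak g_\omega$.

Conversely, let $(\mathfrak g,\mathfrak a,\omega)$ be given. By (2), $H^3(\mathfrak g)=H^3(\mathfrak g,\mathfrak s)\oplus P^3$. Theorem 2 therefore gives a finite-dimensional hierarchy $T_2\to T_1\to T_0$ with $L(T)\simeq\mathfrak g_\omega$. Put $V=T_1$, $W=T_2$, $\mathsf g=0$, $\mathsf b=0$ and
$$\mathsf h=-\partial,\qquad\mathsf d(x,y)=\tfrac12[x,y],\qquad\mathsf f(x,y)=\tfrac12\big([\partial x,y]-[\partial y,x]\big).$$
The Leibniz rule gives $x\cdot{}=[\partial x,\cdot\,]$ on both $V$ and $W$. Hence (M1)–(M4) follow from the dgla axioms, and the Lie 3-algebra of this model is $L(T)$. ∎

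## 7. Proof of Theorem 1(2)

Equations (1) determine $\mathsf g$ and $\mathsf b$, and give $\operatorname{im}\mathsf g=(\ker\partial)^\perp$. In particular, $\eta$ descends to a nondegenerate form on $\mathfrak a$.

Substituting (1) into (5) and (M1)–(M4) shows that a Lagrangian model is the same as the following finite-dimensional data:

- an exact sequence of $\mathfrak g$-modules $W\xrightarrow{\partial}V\xrightarrow{\pi}\mathfrak g\to0$, where elements of $V$ act through $\pi$;
- an invariant nondegenerate symmetric form $\eta$ on $W$ with $(\ker\partial)^\perp\subset\ker\partial$;
- an equivariant symmetric bracket $S^2V\to W$.

These data must satisfy
$$\partial[x,y]=x\cdot y+y\cdot x,\tag{L1}$$
$$\eta(x\cdot w,w')=\eta([x,\partial w],w')-\eta([x,\partial w'],w),\tag{L2}$$
$$\eta([x,x],[x,x])=0.\tag{L3}$$
Indeed, (L2) is the second equation of (5) and implies the invariance of $\eta$. Condition (L3) is equivalent to (M4) by polarisation.

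### 7.1 Enlarged Weil algebras

Let $\pi:V\to\mathfrak g$ be a surjection of finite-dimensional $\mathfrak g$-modules, with kernel $I$. Let $C_V$ be the free graded commutative algebra on the components of
$$\theta\in\mathfrak g,\qquad F\in V,\qquad \mathcal H\in I,$$
of degrees $1,2,3$. With $D=d+\theta\cdot{}$, define its differential by
$$d\theta+\tfrac12[\theta,\theta]=\pi F,\qquad DF=\mathcal H,\qquad D\mathcal H=F\cdot F.\tag{6}$$

This is the Chevalley–Eilenberg algebra of the acyclic hierarchy $I\to V\to\mathfrak g$, so $H(C_V)=\mathbb R$. For $V=\mathfrak g$ it is $\mathcal W(\mathfrak g)$. A surjection $V'\to V$ over $\mathfrak g$ induces a map $C_V\to C_{V'}$. This map preserves the *type* $\theta^iF^j\mathcal H^k$ of a monomial.

Let $J_k(V)$ be the complex of $\mathfrak s$-basic elements of polynomial degree at least $k$ in $(F,\mathcal H)$. Given a 4-cocycle $c\in J_1(V)$, write $c=du$ in $C_V$ and put
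$$\operatorname{tg}[c]=\big[u|_{F=\mathcal H=0}\big]\in H^3(\mathfrak g).$$

**Lemma 5.** The maps $J_k\to J_k(V)$ are quasi-isomorphisms. The map $\operatorname{tg}:H^4(J_1(V))\to H^3(\mathfrak g)$ is an isomorphism, and $\operatorname{tg}[c_\omega]=\omega$.

*Proof.* Filter by polynomial degree in $(F,\mathcal H)$. The graded pieces are the relative cochains with coefficients in the symmetric powers of the complex $V^*\to I^*$. The map $\mathfrak g^*\to(V^*\to I^*)$ is a quasi-isomorphism, and relative cochains are exact in the coefficients. This proves the first claim.

We may now take $V=\mathfrak g$. Since $c_\omega=d(\phi+\sum cs_i\otimes a_i)$, we have $\operatorname{tg}[c_\omega]=\omega$. So $\operatorname{tg}$ is onto.

For injectivity, apply (F3) to the acyclic algebra $\mathcal W(\mathfrak g)$. Every 4-cocycle $c\in J_1$ is then $du+\sum\lambda_ip_i$, with $u$ basic and $\lambda_i\in\mathbb R$. If $\operatorname{tg}[c]=0$, then (2) shows that all $\lambda_i$ vanish and that $u|_{F=0}$ is the coboundary of a relative cochain $\beta$. Hence $c=d(u-d\beta)$ with $u-d\beta\in J_1$. ∎

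Multiplication induces $H(J_1)\otimes H(J_1)\to H(J_2)$, so $o(\omega,\eta)$ is well defined.

### 7.2 The constraints as two differential equations

Fix $\pi:V\to\mathfrak g$ and $(\mathfrak a,\eta)$. Put $W=I\oplus\mathfrak a\oplus I^*$. Extend $\eta$ by the duality pairing of $I$ with $I^*$, and let $\partial$ be the projection onto $I\subset V$.

A *pre-model* consists of operators and a bracket of the form
$$\xi\cdot(v,a,\lambda)=\big(\xi\cdot v,\ X_\xi v,\ \xi\cdot\lambda-X_\xi^*a+Y_\xi v\big),\qquad\tfrac12[x,x]=\big(x\cdot x,\ q(x),\ r(x)\big).$$
Here $X:\mathfrak g/\mathfrak s\to\operatorname{Hom}(I,\mathfrak a)$ and $Y:\mathfrak g/\mathfrak s\to\Lambda^2I^*$ are linear, $q$ and $r$ are quadratic, and all four are $\mathfrak s$-equivariant. The operators are skew for $\eta$, and (L1) holds. They are not required to form a representation.

Every Lagrangian model is a pre-model. Indeed, $N=(\ker\partial)^\perp$ is an isotropic submodule, and by (L2) the action on $N^\perp/N$ is trivial. By complete reducibility, choose an $\mathfrak s$-stable complement $\mathfrak a$ of $N$ in $N^\perp$. Then choose an $\mathfrak s$-stable isotropic complement of $N$ in $\mathfrak a^\perp$. The map $\partial$ identifies it with $I$, and $\eta$ identifies $N$ with $I^*$.

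To a pre-model attach
$$c=q(F)-X_\theta\mathcal H,\qquad\gamma=\eta\big(\mathcal H,\ Y_\theta\mathcal H-2r(F)\big).$$
This is a bijection from pre-models to *reduced pairs* $(c,\gamma)$, meaning that:

- $c\in J_1(V)\otimes\mathfrak a$ contains only the types $F^2$ and $\theta\mathcal H$;
- $\gamma\in J_2(V)$ contains only the types $F^2\mathcal H$ and $\theta\mathcal H^2$.

The element $\gamma$ is modelled on the topological term of [SSW].

**Lemma 6.** A pre-model is a Lagrangian model if and only if
$$dc=0,\qquad d\gamma=\eta(c,c).\tag{7}$$
In that case its class is $\omega=\pm\operatorname{tg}[c]$, with a sign that depends only on conventions.

*Proof.* Let
$$K(\xi,\xi')=[\xi\cdot{},\xi'\cdot{}]-[\xi,\xi']\cdot{},\qquad \mathcal E(\xi;x,y)=\xi\cdot[x,y]-[\xi\cdot x,y]-[x,\xi\cdot y],$$
and let $\Delta(x;w,w')$ be the defect of (L2). We have a Lagrangian model exactly when $K=\mathcal E=\Delta=0$ and (L3) holds.

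Some components of these tensors vanish automatically. The operators preserve the flag $I^*\subset\mathfrak a\oplus I^*\subset W$ and induce representations on its quotients. So the skew form $\eta(K\cdot,\cdot)$ vanishes on $I^*\times W$ and on $\mathfrak a\times\mathfrak a$. The same holds for the skew form $\Delta(x;\cdot,\cdot)$, since $\partial(x\cdot w)=x\cdot\partial w=\partial[x,\partial w]$. Both forms are therefore determined by their values on $I\times\mathfrak a$ and $I\times I$. Likewise $\partial\mathcal E=0$, so $\mathcal E$ is determined by its pairings with $\mathfrak a$ and $I$.

Regard $\mathcal H$ as $W$-valued, and use the operators above to define $D=d+\theta\cdot{}$ on $C_V\otimes W$. Put $Z=\frac12[F,F]$. By (6), $Z-D\mathcal H$ has $I$-component $0$ and $\mathfrak a$-component $c$. Hence
$$dc=\operatorname{pr}_{\mathfrak a}D(Z-D\mathcal H),\qquad\eta(c,c)=\eta(Z-D\mathcal H,Z-D\mathcal H).$$
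We also have $\gamma=\eta(\mathcal H,D\mathcal H-2Z)$, and
$$D^2\mathcal H=F\cdot\mathcal H+\tfrac12K(\theta,\theta)\mathcal H,\qquad DZ=[F,\partial\mathcal H]+\tfrac12\mathcal E(\theta;F,F).$$
Since $D$ preserves $\eta$, we obtain
$$dc=\operatorname{pr}_{\mathfrak a}\Big(\big([F,\partial\mathcal H]-F\cdot\mathcal H\big)+\tfrac12\mathcal E(\theta;F,F)-\tfrac12K(\theta,\theta)\mathcal H\Big),$$
$$\begin{aligned}\eta(c,c)-d\gamma={}&\eta(Z,Z)+\eta\big(\mathcal H,F\cdot\mathcal H-2[F,\partial\mathcal H]\big)\\&-\eta\big(\mathcal H,\mathcal E(\theta;F,F)\big)+\tfrac12\eta\big(\mathcal H,K(\theta,\theta)\mathcal H\big).\end{aligned}$$

In each formula the terms have distinct types, so they must vanish separately. The first formula gives the $\mathfrak a$-components of $\Delta$, $\mathcal E$ and $K$. The second gives (L3) and, since $\mathcal H$ is odd, exactly the remaining components of $\Delta$, $\mathcal E$ and $K$. This proves the equivalence.

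Finally, $C(\bar T)$ is obtained from $C_V$ by adjoining an $\mathfrak a$-valued generator $\mathcal H_{\mathfrak a}$ with $d\mathcal H_{\mathfrak a}=c$. Write $c=du$ in $C_V\otimes\mathfrak a$. The cocycle $u-\mathcal H_{\mathfrak a}$ defines an equivalence from $\bar T$ to $\mathfrak a$ placed in degree 2, inducing $\pm1$ on homology. Its restriction to $\mathfrak g$ represents $\operatorname{tg}[c]$. Now apply (F1). ∎

The sign is harmless, because $-1$ is an isometry of $\mathfrak a$.

**Necessity of $o=0$.** For a Lagrangian model, Lemmas 5 and 6 give $[c]=\pm[c_\omega]$ in $H^4(J_1(V))\otimes\mathfrak a$. By (7), $o(\omega,\eta)$ vanishes in $H^8(J_2(V))\cong H^8(J_2)$.

### 7.3 Sufficiency of $o=0$

By (6), the differential is a sum of four parts. One is the Chevalley–Eilenberg differential $\delta$ of $\mathfrak g$ with coefficients, which adds one $\theta$. The other three replace $\theta$ by $F$, $F$ by $\mathcal H$, and $\mathcal H$ by $F^2$.

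**Lemma 7.** Consider a basic $\delta$-cocycle of type $\theta^iF^j\mathcal H^k$, with $i,j\ge1$. After pullback along some surjection $V'\to V$ of finite-dimensional modules, it equals $\delta\beta$ for a basic element $\beta$ of type $\theta^{i-1}F^j\mathcal H^k$.

*Proof.* Put $N=S^{j-1}V^*\otimes\Lambda^kI^*$. The multiplication map $V^*\otimes N\to S^jV^*\otimes\Lambda^kI^*$ has an equivariant section. So the cocycle lifts to a cocycle in $C^i(\mathfrak g,\mathfrak s;V^*\otimes N)$.

By Lemma 4, the lift becomes exact with coefficients in some $E\otimes V^*\otimes N$. Let $V'=E^*\otimes V\to V$ be dual to the inclusion $1\otimes V^*\subset E\otimes V^*$. Apply the multiplication map $V'^*\otimes N\to S^jV'^*\otimes\Lambda^kI'^*$ to a primitive. ∎

Assume $o(\omega,\eta)=0$. Start with $V=\mathfrak g$ and $c=c_\omega$.

**Reducing $c$.** The only unwanted type in $c$ is $\theta^2F$. The $\theta^3F$-component of $dc=0$ says that this part is $\delta$-closed. Apply Lemma 7 to each of its $\mathfrak a$-components, enlarge $V$, and subtract the resulting $d\beta$. Now $c$ has only the types $F^2$ and $\theta\mathcal H$, and its class in $H^4(J_1(V))\otimes\mathfrak a$ is unchanged.

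**Reducing $\gamma$.** Since $o=0$, there is $\gamma\in J_2(V)$ with $d\gamma=\eta(c,c)$. The right side has only the types $F^4$, $\theta F^2\mathcal H$ and $\theta^2\mathcal H^2$.

An element of $J_2(V)$ of degree 7 has five possible types: the two allowed ones, and the three in the first column below. We remove these three in the order listed.

| Type to remove | Component of $d\gamma=\eta(c,c)$ used | Type of $\beta$ | Other types in $d\beta$ |
|---|---|---|---|
| $\theta^3F^2$ | $\theta^4F^2$ | $\theta^2F^2$ | $\theta^2F\mathcal H,\ \theta F^3$ |
| $\theta^2F\mathcal H$ | $\theta^3F\mathcal H$ | $\theta F\mathcal H$ | $\theta F^3,\ F^2\mathcal H,\ \theta\mathcal H^2$ |
| $\theta F^3$ | $\theta^2F^3$ | $F^3$ | $F^2\mathcal H$ |

In each row, the indicated component of the equation says that the part to be removed is $\delta$-closed. Any other contribution to that component would come from a type outside $J_2(V)$ or from a type already removed.

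Lemma 7 then supplies $\beta\in J_2(V')$. Replace $V$ by $V'$ and $\gamma$ by $\gamma-d\beta$. The last column shows that no type removed earlier reappears.

After finitely many enlargements we have a reduced pair satisfying (7), with $\operatorname{tg}[c]=\omega$. By Lemma 6 it defines a Lagrangian model with invariants $(\mathfrak g,\mathfrak a,\omega,\eta)$. ∎

## 8. Examples

**Finiteness is a real restriction.** Let $L$ be the central extension of $\mathfrak u(2)$ by its volume 4-form. Here $H^4(\mathfrak u(2),\mathfrak{su}(2))=0$ and $P^4=0$. So this Lie 3-algebra comes from an infinite-dimensional hierarchy, but from no hierarchy of finite type. For solvable $\mathfrak g$, on the other hand, Corollary 3(3) allows every central class.

**Semisimple $\mathfrak g$.** Here $J_2=(S^{\ge2}\mathfrak g^*)^{\mathfrak g}$ has zero differential, and $o=\sum\eta(a_i,a_j)\,p_ip_j$. A Lagrangian model exists exactly when $\eta(a_i,a_j)=0$ for all $i,j$.

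**Abelian $\mathfrak g$.** Every 3-form $\omega$ is realised by a model, although no nonzero one comes from an invariant quadratic form. This separates tensor hierarchies from the adjustments of [LW].

Here $dJ_2\subset J_3$, while $\eta(c_\omega,c_\omega)$ is quadratic in the curvature. So a Lagrangian model exists exactly when
$$\eta(\iota_\xi\omega\wedge\iota_\xi\omega)=0\qquad\text{for all }\xi\in\mathfrak g .$$
With $\mathfrak a=\mathbb R$, the class $e^1e^2e^3$ on $\mathbb R^3$ has a Lagrangian model. The class $e^1(e^2e^3+e^4e^5)$ on $\mathbb R^5$ has none, whatever the dimensions of $V$ and $W$.

**Doubling.** Regard any $\omega$ as valued in $\mathfrak a\oplus\mathfrak a^*$, with the duality pairing. Then $o=0$. So every finite-dimensional central Lie 2-algebra has a Lagrangian model after this doubling. This extends the idea behind the metric string structures of [SS] to arbitrary $\mathfrak g$ and $\omega$.
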